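\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand\cF{\mathcal F}
\newcommand\cU{\mathcal U}
\newcommand\cA{\mathcal A}
\newcommand\cS{\mathcal S}
\newcommand\bbZ{\mathbb Z}
\newcommand\Va{V_{\mathrm{aff}}}
\newcommand\Rc{\check R}
\newcommand\slh{\widehat{\mathfrak{sl}}_2}
\newcommand\sph{\widehat{\mathfrak{sp}}}
\newcommand\vac[1]{|#1\rangle}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\bx{\mathbf x}
\newcommand\Wg{{\textstyle\bigwedge}}

\begin{document}

\title{Fock space representations and quantum level--rank duality for $C_n^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

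\begin{center}\textbf{Abstract}\end{center}
\begin{quote}
We construct an explicit level $n$ action of $U_{q^{-1}}(\slh)$ on the coloured Young diagrams of type $C_n^{(1)}$, and prove that it forms a Howe dual pair with $U_q(C_n^{(1)})$. We also find generators for the commutant of $U_q(C_n^{(1)})$ at every level.
\end{quote}

\section*{Introduction}

In \cite{MM} and \cite{JMMO}, representations of the quantum affine algebras of type $A$ are built from coloured Young diagrams. These Fock spaces are reducible, and their structure is explained by a second action. At level one it is the action of a Heisenberg algebra \cite{KMS}. At higher level it also includes a second quantum affine algebra, with level and rank exchanged \cite{Ug}. In \cite{KMPY}, the Heisenberg picture is extended to Fock spaces attached to perfect crystals.

The crystal of the vector representation of type $C_n^{(1)}$ is not perfect. A Fock space of Young diagrams nevertheless exists in this type \cite{KMM}, \cite{Pr}, \cite{KS}, and it underlies the representation theory of the cyclotomic quiver Hecke algebras of type $C$ \cite{EM}. Its commutant cannot be a Heisenberg algebra, since non-isomorphic irreducible modules occur in the same charge. At $q=1$ the missing symmetry is $\slh$ at level $n$; see \cite{JM}, \cite{Ha}, and the recent uniform treatment \cite{HHLQ}. For generic $q$, the closest results known to us are the finite type duality between $U_q(\mathfrak{sp}_{2n})$ and $U_q(\mathfrak{sl}_2)$ in \cite{BT}, and the commuting crystal structures obtained by folding in \cite{GL}. We know of no description of the quantum affine commutant.

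In this paper we determine it. Let $\cF$ be the sum of the Fock spaces of all charges. We define a wedge product on $\cF$ and use it to write down operators which create and remove pairs of rows. After a correction by Heisenberg operators, they satisfy Drinfeld's relations for $U_{q^{-1}}(\slh)$ at level $n$ and commute with $U_q(C_n^{(1)})$ (Theorem \ref{main}). Under the two actions,
\[
\cF\cong\bigoplus_{j=0}^n V(\Lambda_j)\otimes W_j ,
\]
where $W_j$ is the irreducible module of highest weight $(n-j)\Lambda_0+j\Lambda_1$ (Theorem \ref{dec}). In particular, the irreducible submodule studied in \cite{Pr} is the common kernel of two explicit operators. For $\cF^{\otimes \ell}$ we obtain generators of the commutant and the corresponding multiplicity-free decomposition (Theorem \ref{higher}).

The wedge spaces and the operators $B_m$ below follow the pattern of \cite{KMS}, \cite{KMPY} and \cite{Ka}. Clifford relations involving an $R$-matrix appear in type $A$ in \cite{Di}, and the device of correcting a current by Heisenberg operators appears in \cite{DF}.

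\section{Preliminaries}

Let $n\ge2$ and $I=\{0,\dots,n\}$. We work over $\mathbb Q(q)$. Put $q_0=q_n=q^2$, and $q_i=q$ otherwise. Let $\cU$ be the quantum affine algebra of type $C_n^{(1)}$ without the degree operator. It has generators $e_i,f_i,t_i^{\pm1}$ and coproduct
\[
e_i\mapsto e_i\otimes t_i^{-1}+1\otimes e_i,\qquad f_i\mapsto f_i\otimes1+t_i\otimes f_i,\qquad t_i\mapsto t_i\otimes t_i .
\]
Its irreducible integrable highest weight modules are denoted by $V(\Lambda)$. We write $[m]=(q^m-q^{-m})/(q-q^{-1})$, $\delta(u)=\sum_{m\in\bbZ}u^m$, and
\[
Q=q^{2n},\qquad \zeta=(-1)^nq^{n+1},\qquad \xi=\zeta^2=q^2Q,\qquad \eta_m=\zeta^m+\zeta^{-m}.
\]

An integer $x$ has \textbf{colour} $i\in I$ if $x\equiv\pm i \bmod 2n$. A \textbf{Young diagram of charge} $k\in\bbZ$ is a sequence of integers $Y=(x_1>x_2>\cdots)$ with $x_r=k-r$ for $r\gg0$. Its $r$-th row consists of boxes with contents $k-r+1,\dots,x_r$, and a box has the colour of its content. The empty diagram is $\vac k$. Let $\cF_k$ have the diagrams of charge $k$ as a basis, and put $\cF=\bigoplus_{k\in\bbZ}\cF_k$.

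Let $N_i(Y)$ be the number of addable minus the number of removable $i$-coloured boxes of $Y$. Let $N_i^>$ and $N_i^<$ be the same count restricted to contents larger, respectively smaller, than that of a given box $\square$. Then $\cU$ acts on $\cF$ by
\[
f_iY=\sum_\square q_i^{N_i^>}(Y\cup\square),\qquad e_iY=\sum_\square q_i^{-N_i^<}(Y\setminus\square),\qquad t_iY=q_i^{N_i(Y)}Y,
\]
where $\square$ has colour $i$. For $k\in I$, $\cF_k$ is the module $\cF(\Lambda_k)$ of \cite{Pr}, in the form which has a lower crystal base. The \textbf{degree} of $Y$ is its number of boxes plus $k^2/2$. Each degree of $\cF$ is finite dimensional. We declare the diagrams orthonormal and write $\dagger$ for adjoints. Since $f_i^\dagger=q_i^{-1}t_ie_i$, the adjoint of a $\cU$-linear map is $\cU$-linear.

Put $p=q^{-1}$ and $C=p^n$. By \cite{Dr} and \cite{Be}, a \textbf{level $n$ action of} $U_p(\slh)$ is given by operators $K^{\pm1}$, $h_m$ ($m\ne0$) and $x^\pm(w)=\sum_r x_r^\pm w^{-r}$ such that
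\begin{gather}
Kh_m=h_mK,\qquad Kx^\pm(w)K^{-1}=p^{\pm2}x^\pm(w),\label{D1}\\
[h_m,h_l]=\delta_{m,-l}\,[2m][nm]/m,\label{D2}\\
[h_m,x^\pm(w)]=\pm\tfrac{[2m]}m\,C^{-(m\pm|m|)/2}w^mx^\pm(w),\label{D3}\\
(w_1-p^{\pm2}w_2)x^\pm(w_1)x^\pm(w_2)=(p^{\pm2}w_1-w_2)x^\pm(w_2)x^\pm(w_1),\label{D4}\\
[x^+(w_1),x^-(w_2)]=\frac{\delta(Cw_2/w_1)\varphi^+(w_2)-\delta(Cw_1/w_2)\varphi^-(w_1)}{p-p^{-1}},\label{D5}
\end{gather}
where $\varphi^\pm(w)=K^{\pm1}\exp\big(\pm(p-p^{-1})\sum_{m>0}h_{\pm m}w^{\mp m}\big)$. (We have rescaled $h_m$ to avoid $C^{1/2}$.) For $j\in I$, let $W_j$ be the irreducible module generated by a vector which is killed by $x_0^+$ and $x_1^-$, and on which $K=p^j$.

Let $\Va$ have the orthonormal basis $v_x$, $x\in\bbZ$. Whenever $x$ has colour $i$, put
\[
f_iv_{x-1}=v_x,\qquad e_iv_x=v_{x-1},\qquad t_iv_{x-1}=q_iv_{x-1},\qquad t_iv_x=q_i^{-1}v_x.
\]
In all other cases $e_i,f_i$ act by $0$ and $t_i$ by $1$. The map $z:v_x\mapsto v_{x-2n}$ is $\cU$-linear, and $\Va=V[z^{\pm1}]$, where $V$ is spanned by $v_{-n},\dots,v_{n-1}$. We write $z_j$ for $z$ acting in the $j$-th factor of a tensor power.

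The generators with $i\neq n$ make $V$ the vector representation of $U_q(\mathfrak{sp}_{2n})$. Let $P_+,P_-,P_0$ be the orthogonal projections of $V\otimes V$ onto its summands of highest weights $2\varpi_1,\varpi_2,0$. The last summand is spanned by
\[
\omega=\sum_{j=-n}^{n-1}c_j\,v_j\otimes v_{-1-j},\qquad\text{where } c_j=(-q)^jq^{\lfloor j/n\rfloor}\ \ (j\in\bbZ).
\]
Note that $c_{j+n}=\zeta c_j$. Define
\[
\Rc(u)=P_++\frac{u-q^{-2}}{1-q^{-2}u}P_-+\frac{u-\xi^{-1}}{1-\xi^{-1}u}P_0,\qquad D(u)=(1-q^{-2}u)(1-\xi^{-1}u).
\]
Let $R$ be the operator which exchanges the variables $z_1,z_2$ and then applies $\Rc(z_1/z_2)$. This is the normalized $R$-matrix of \cite{Ji}. It commutes with $\cU$, has square $1$, and satisfies the braid relation. Moreover $\Rc(0)$ is $q^{-1}$ times the braiding of $U_q(\mathfrak{sp}_{2n})$. Thus $\Rc(0)(v_a\otimes v_b)$ involves only $v_{a'}\otimes v_{b'}$ with $a'\le b$ and $a'+b'=a+b$, and
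\[
\Rc(0)(v_{n-1}\otimes v_{-n})=q^{-2}v_{-n}\otimes v_{n-1}.
\]

\begin{lem}\label{cross}
If $z_1=\xi z_2$ and $v\in V$, then
\[
\Rc_{23}(z_2/z_3)\Rc_{12}(z_1/z_3)(v\otimes\omega)=s(z_1/z_3)\,\omega\otimes v,
\]
where $s(u)=q^{-2}(1-u)(1-Q^{-1}u)/D(u)$.
\end{lem}

\begin{proof}
Take the residue of the braid relation at $z_1=\xi z_2$. It shows that the left side lies in $\omega\otimes V$. By Schur's lemma it is a scalar multiple of $\omega\otimes v$. Take $v=v_{n-1}$ and compare the coefficients of $v_{-n}\otimes v_{n-1}\otimes v_{n-1}$. Only the term $j=-n$ of $\omega$ contributes, so the scalar is
\[
\ip{v_{-n}\otimes v_{n-1}}{\Rc(u)(v_{n-1}\otimes v_{-n})},\qquad u=z_1/z_3.
\]
This is a polynomial of degree at most two divided by $D(u)$. Since $\Rc(1)=1$ and $\Rc(\infty)=\Rc(0)^{-1}$, its values at $u=0,1,\infty$ are $q^{-2},0,q^2$. Hence it equals $s(u)$.
\end{proof}

\section{The wedge product on the Fock space}

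\begin{defn}
Let $\cS\subset\Va\otimes\Va$ be the $\cU$-submodule generated by all $v_x\otimes v_x$. Let $\Wg=\bigoplus_N\Wg^N$ be the quotient of the tensor algebra of $\Va$ by the ideal generated by $\cS$. A wedge $v_{x_1}\wedge\dots\wedge v_{x_N}$ is \textbf{ordered} if $x_1>\dots>x_N$.
\end{defn}

The operators $R_i$, acting in factors $i$ and $i+1$, define a representation $\sigma\mapsto R_\sigma$ of $S_N$ on $V^{\otimes N}$-valued rational functions of $z_1,\dots,z_N$. Put $A_N=\sum_\sigma\operatorname{sgn}(\sigma)R_\sigma$. For a tensor $\mathbf v\in\Va^{\otimes N}$, the function $A_N\mathbf v$ has denominator dividing $\prod_{i<j}D(z_i/z_j)$. We expand it in powers of $z_i/z_j$, $i<j$. For $\bx\in\bbZ^N$, write $v_\bx=v_{x_1}\otimes\dots\otimes v_{x_N}$.

\begin{prop}\label{wedge}
\textup{(a)} Every wedge is a $\bbZ[q^{\pm1}]$-combination of ordered wedges with the same sum of indices, and with indices in the smallest interval containing the original ones. In particular, it is zero if that interval contains fewer than $N$ integers.

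\textup{(b)} The form $\ip{\mathbf v}{A_N\mathbf v'}$ descends to $\Wg^N$, and the ordered wedges are an orthonormal basis for it.
\end{prop}

\begin{proof}
(a) For $a\le b$, $\cS$ contains an element
\[
r_{ab}=v_a\otimes v_b+\sum_{a<a'\le b}(\ast)\,v_{a'}\otimes v_{a+b-a'}
\]
with coefficients in $\bbZ[q^{\pm1}]$. Indeed, take $r_{aa}=v_a\otimes v_a$, and let $r_{a,b+1}$ be a suitable power of $q$ times $f_ir_{ab}$, where $i$ is the colour of $b+1$. Rewriting an adjacent pair $a\le b$ by means of $r_{ab}$ keeps the indices in the same interval and increases the index sequence lexicographically. The process therefore stops.

(b) The operator $R$ fixes each $v_x\otimes v_x$, hence fixes $\cS$. So $A_N$ kills the relations. After expansion, $R$ is self-adjoint, and $R(v_a\otimes v_b)$ involves only the index vectors $(b-j,a+j)$ with $j\geq0$.

By induction on the length of $\sigma$, each index vector occurring in $R_\sigma v_\bx$ is obtained from $\sigma\bx$ by subtracting a nonnegative combination of the roots $\epsilon_i-\epsilon_j$ with $i<j$ and $\sigma^{-1}(i)>\sigma^{-1}(j)$. Each coefficient is a finite sum, and $R_\sigma^\dagger=R_{\sigma^{-1}}$. Thus the form is symmetric and descends to $\Wg^N$. If $\bx$ is strictly decreasing and $\sigma\ne1$, all these index vectors are strictly below $\bx$ in the dominance order. So the Gram matrix of the ordered wedges is both symmetric and unitriangular. It is therefore the identity.
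\end{proof}

Fix $k$, and consider the inductive limit of the $\Wg^N$ under right multiplication by $v_{k-N-1}$. By Proposition \ref{wedge}(a), an ordered wedge with $x_N<k-N$ vanishes in the limit. The other ordered wedges remain ordered. Hence the limit is $\cF_k$. The canonical map $\pi_N:\Wg^N\to\cF_k$ sends an ordered wedge to $(x_1,\dots,x_N,k-N-1,\dots)$ if $x_N\ge k-N$, and to zero otherwise.

\begin{defn}
Let $\psi_x=\psi(v_x):\cF_k\to\cF_{k+1}$ be left multiplication by $v_x$. For $m\neq0$ and $Y=(x_1,x_2,\dots)$, put
\[
B_mY=\pi_N\big((z_1^m+\dots+z_N^m)\,v_{x_1}\wedge\dots\wedge v_{x_N}\big),\qquad N\gg0 .
\]
\end{defn}

Symmetric Laurent polynomials in the $z_j$ act on $\Wg^N$, because they commute with $A_N$, whose kernel is the space of relations. The formula for $B_m$ is independent of large $N$ by Proposition \ref{wedge}(a). The operators $\psi_x$ and $B_m$ have degrees $x+\frac12$ and $-2nm$. So, on a given vector, $\psi_x$ vanishes for $x\ll0$ and $\psi_x^\dagger$ vanishes for $x\gg0$.

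\begin{lem}\label{basic}
\textup{(a)} The map $\Va\otimes\cF\to\cF$, $v\otimes Y\mapsto\psi(v)Y$, and the maps $B_m$ are $\cU$-linear. Moreover $[B_m,\psi_x]=\psi_{x-2nm}$ and $B_m^\dagger=B_{-m}$.

\textup{(b)} Let $T$ be a homogeneous operator preserving the charge, with $T\psi_x=c\,\psi_xT$ for all $x$ and some scalar $c\neq0$. If $T$ has nonzero degree, then $T=0$. Otherwise $T$ acts on $\cF_k$ by $c^kc'$, for a constant $c'$ independent of $k$.

\textup{(c)} The commutator $[B_m,B_l]$ is zero for $l\ne-m$, and is a scalar for $l=-m$.
\end{lem}

\begin{proof}
(a) Since $v_x\wedge v_x=0$, the coproduct gives the same formulas on ordered wedges as on diagrams. Hence $\pi_N$ commutes with $e_i,f_i,t_i$ whenever $k-N$ does not have colour $i$, and there are arbitrarily large such $N$. All four assertions now follow from the corresponding ones in $\Wg^N$. For the last we use Proposition \ref{wedge}(b) and $z^\dagger=z^{-1}$.

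(b) Let $T$ have degree $d$. We have
\[
T\vac k=c^L\psi_{k-1}\cdots\psi_{k-L}T\vac{k-L},
\]
and $T\vac{k-L}$ is a combination of diagrams with $d$ boxes. For $L\ge d$, all indices on the right are less than $k$. So $T\vac k$ is a multiple of $\vac k$, and it is zero unless $d=0$. The relation $\vac{k+1}=\psi_k\vac k$ gives the dependence on $k$. Finally, the vectors $\vac k$ generate $\cF$ under the $\psi_x$.

(c) By (a), the commutator commutes with every $\psi_x$. Apply (b).
\end{proof}

A \textbf{field} is a series $\sum_rT_rw^{-r}$ in which $T_r$ has degree $\mathrm{const}-2nr$. A matrix coefficient of a product $T(w_1)T'(w_2)$ of fields is a monomial times a Laurent series in $w_2/w_1$. A rational function multiplying such a product is always expanded in the same direction. We call a series of operators \textbf{regular} if its matrix coefficients are Laurent polynomials. A regular series can be evaluated at $w_2=cw_1$. An expression which is a Laurent series both in $w_2/w_1$ and in $w_1/w_2$ is regular. We use the fields
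\[
\psi(v;y)=\sum_m\psi(z^mv)\,y^{-m}\quad(v\in V),\qquad \psi^*(z)=\sum_xv_x\otimes\psi_x^\dagger .
\]
The second is regarded as a $V$-valued series in the variable $z$. We write $\psi(y)$ when $v$ plays no role. The components of $\psi^*(z)$ are the adjoints of those of $\psi(z^{-1})$.

\begin{prop}\label{cliff}
\textup{(a)} Let $\Phi=\psi^*(z_N)\cdots\psi^*(z_1)$, where $z_i$ is attached to the $i$-th factor of $V^{\otimes N}$. Then
\[
\Phi=\sum_{x_1>\dots>x_N}A_Nv_\bx\otimes\psi_{x_N}^\dagger\cdots\psi_{x_1}^\dagger .
\]
The series $\prod_{i<j}D(z_i/z_j)\,\Phi$ is regular and vanishes when $z_i=z_{i+1}$. As rational functions, $R_i\Phi=-\Phi$.

\textup{(b)} If $\psi_2(y)$ denotes $\psi(\,\cdot\,;y)$ applied to the second factor of $V\otimes V$, then
\[
\psi^*(z)\psi(v;y)=\delta(z/y)\,v-\psi_2(y)\Rc(z/y)\big(v\otimes\psi^*(z)\big).
\]
\end{prop}

\begin{proof}
(a) By Proposition \ref{wedge}(b),
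\[
\psi_{a_1}\cdots\psi_{a_N}=\sum_{x_1>\dots>x_N}\ip{v_{\mathbf a}}{A_Nv_\bx}\,\psi_{x_1}\cdots\psi_{x_N}.
\]
Take adjoints. Only finitely many $\bx$ contribute to a matrix coefficient, since $x_1$ is bounded above and $\sum x_i$ is fixed. This gives regularity. We have $R_iA_N=-A_N$, and $\Rc(1)=1$ then gives the vanishing.

(b) Let $\partial_x$ be the adjoint of left multiplication by $v_x$ on $\Wg$, and put $\partial=\sum_xv_x\otimes\partial_x$. We have $A_N=(1\otimes A_{N-1})T_N$, where
\[
T_N=1-R_1+R_1R_2-\dots=1-R_1(1\otimes T_{N-1}).
\]
By Proposition \ref{wedge}(b), $\partial$ is induced by $T_N$. Hence
\[
\partial(v\wedge \mathbf v)=v\otimes\mathbf v-(1\otimes\wedge)R_1(v\otimes\partial\mathbf v).
\]
This is (b) on $\Wg$. To pass to $\cF$, note that $\pi_N^\dagger$ truncates a diagram with at most $N$ rows to its first $N$ entries, and that $\partial_x\pi_N^\dagger=\pi_{N-1}^\dagger\psi_x^\dagger$. A given coefficient of (b), applied to a given diagram, involves only finitely many diagrams and indices. So it follows from the identity in $\Wg^N$ for large $N$.
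\end{proof}

\section{The operators which create and remove two rows}

\begin{defn}
For $r\in\bbZ$, put
\[
E_r=\sum_{j\ge0}c_j\,\psi_{-nr+j}\,\psi_{-nr-1-j},\qquad E(w)=\sum_rE_rw^{-r},\qquad F(w)=\sum_rE_r^\dagger w^r .
\]
The first sum is finite on each vector. The operator $E_r$ has degree $-2nr$ and raises the charge by $2$.
\end{defn}

\begin{lem}\label{EF}
\textup{(a)} The fields $E(w)$ and $F(w)$ commute with $\cU$.

\textup{(b)} Define $\kappa\ne0$ by $-D(u)\Rc(u)|_{u=\xi}=\kappa\,\omega\ip\omega{\cdot\,}$. Then the value of $D(z_1/z_2)\psi^*(z_2)\psi^*(z_1)$ at $(z_1,z_2)=(\zeta w,\zeta^{-1}w)$ is $\kappa\,\omega\otimes F(w)$. Hence $E(w)$ is a linear combination of the values of the regular series $D(y_2/y_1)\psi(v;y_1)\psi(v';y_2)$ at $(y_1,y_2)=(\zeta^{-1}w,\zeta w)$.

\textup{(c)} We have $[B_m,E(w)]=\eta_mw^mE(w)$ and $[B_m,F(w)]=-\eta_mw^mF(w)$.
\end{lem}

\begin{proof}
(a) Each wedge $v_{-nr+j}\wedge v_{-nr-1-j}$ is fixed by every $t_i$. For $j\geq1$, the integers $-nr\pm j$ have the same colour $i$, and $c_j=-q_ic_{j-1}$. So, when $e_i$ or $f_i$ is applied to $\sum_{j\geq0}c_jv_{-nr+j}\wedge v_{-nr-1-j}$, the contributions of $j-1$ and $j$ cancel. The remaining term, from $j=0$, has a repeated index. Now use Lemma \ref{basic}(a) and take adjoints.

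(b) Since $c_{j+n}=\zeta c_j$, the tensor $\mathbf v=v_{-nr+j}\otimes v_{-nr-1-j}$, viewed as a function of $z_1,z_2$, satisfies $\ip\omega{\mathbf v(\zeta^{-1}w,\zeta w)}=c_jw^r$. All other basis tensors pair to zero with $\omega$. Apply Proposition \ref{cliff}(a) with $A_2=1-R$. The statement about $E$ follows by taking adjoints.

(c) Use (b), the identity $[B_m,\psi(y)]=y^m\psi(y)$, and adjoints.
\end{proof}

Put $g(u)=(1-\zeta u)/(1-q^{-2}\zeta u)$. One checks that $s(\zeta u)=g(u)/g(u^{-1})$.

\begin{prop}\label{exch}
We have
\begin{gather}
g(y/w)^{-1}E(w)\psi(y)=g(w/y)^{-1}\psi(y)E(w),\label{Epsi}\\
F(w)\psi(v;y)=s(\zeta w/y)\,\psi(v;y)F(w)+\delta(\zeta y/w)\,\ip\omega{v\otimes\psi^*(\zeta w)}.\label{Fpsi}
\end{gather}
In particular, $(1-\zeta y/w)F(w)\psi(v;y)$ is regular, with value $\ip\omega{v\otimes\psi^*(\zeta w)}$ at $\zeta y=w$. Its adjoint $(1-\zeta w/z)\psi^*(z)E(w)$ is also regular.
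\end{prop}

\begin{proof}
Put $u=\zeta w/z$, $G_1=\psi^*(z)F(w)$ and $G_2=F(w)\psi^*(z)$. By Lemma \ref{EF}(b), $G_1$ and $G_2$ are obtained from $\Phi$, with $N=3$, by taking residues at $(\zeta w,\zeta^{-1}w,z)$ and $(z,\zeta w,\zeta^{-1}w)$. By Proposition \ref{cliff}(a), they have at most simple poles, at
\[
u\in\{q^2,\xi,q^2\xi,\xi^2\}\qquad\text{and}\qquad u\in\{q^{-2},\xi^{-1},Q,1\}
\]
respectively. The pole of $G_1$ at $\xi$ and that of $G_2$ at $1$ are absent, because two adjacent variables coincide there.

The identity $\Phi=R_2R_1\Phi$ and Lemma \ref{cross} give $G_1=s(u)G_2$. That is,
\[
\frac{1-q^{-2}u}{1-u}\,G_1=\frac{1-Q/u}{1-\xi/u}\,G_2
\]
as rational functions. The poles of the left side lie in $\{1,q^2\xi,\xi^2\}$, and those of the right side lie in $\{\xi,q^{-2},\xi^{-1}\}$. So both sides are regular, and the identity holds for the formal series. Its adjoint is \eqref{Epsi}.

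Applying Proposition \ref{cliff}(b) twice gives
\begin{align*}
\psi^*(z_2)\psi^*(z_1)\psi(v;y)={}&\delta(z_1/y)\,v\otimes\psi^*(z_2)-\delta(z_2/y)\Rc(z_1/z_2)\big(v\otimes\psi^*(z_1)\big)\\
&+\psi_3(y)\Rc_{23}(z_2/y)\Rc_{12}(z_1/y)\big(v\otimes\psi^*(z_2)\psi^*(z_1)\big).
\end{align*}
Multiply by $D(z_1/z_2)$. In each term, the coefficient of each power of $y$ is then regular. Evaluate at $(z_1,z_2)=(\zeta w,\zeta^{-1}w)$. The first term on the right vanishes, and Lemmas \ref{EF}(b) and \ref{cross} turn the rest into \eqref{Fpsi}. The last assertions follow from \eqref{Fpsi}.
\end{proof}

Let $K$ act on $\cF_k$ by $q^{-k}$. Put $\beta_m=\zeta^m(q^{-2m}-1)$ and
\[
\Theta_\pm(w)=\exp\Big(\sum_{m>0}\frac{\beta_m}mB_{\pm m}w^{\mp m}\Big).
\]
Since $\log g(u)=\sum_{m>0}\beta_mu^m/m$, Lemma \ref{basic}(a) gives
\begin{equation}\label{Theta}
\Theta_\pm(w)\psi(y)=g\big((y/w)^{\pm1}\big)\,\psi(y)\Theta_\pm(w).
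\end{equation}

\begin{prop}\label{EE}
For $u=w_2/w_1$, the series
\[
\frac{(1-q^{-2}u)(1-Qu)}{(1-u)(1-\xi u)}\,E(w_1)E(w_2)
\]
is regular and symmetric in $w_1,w_2$. The same holds with $F$ in place of $E$.
\end{prop}

\begin{proof}
By \eqref{Epsi} and \eqref{Theta}, $\Theta_-(w_1)E(w_1)\Theta_+(w_1)^{-1}$ commutes with every $\psi_x$. Hence it commutes with $E(w_2)$. In this commutation relation, move $\Theta_-$ to the left and $\Theta_+^{-1}$ to the right by Lemma \ref{EF}(c), and cancel them. This produces the factor $g(\zeta u)^{-1}g(u/\zeta)^{-1}$ on one side, and the same factor with $u$ inverted on the other. It is the factor in the statement. For $F$, take adjoints.
\end{proof}

The next result is the main step. Its part (c) identifies a value of $F E$ at a point which is not a pole.

\begin{prop}\label{FE}
Let $u=w/w'$, $\nu=(1-Q)/(1-q^2)$ and
\[
X(w',w)=(1-u)(1-\xi u)F(w')E(w).
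\]
\begin{enumerate}
\item[(a)] $X$ is regular, and $X(w',w)=(1-u)(1-\xi u)\,s(1/u)s(\xi/u)\,E(w)F(w')$.
\item[(b)] $X(w,w)=\nu$.
\item[(c)] $X(Qw,w)=\nu Q^{-1}K^2\,\Theta_-(Qw)\Theta_+(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Use \eqref{Fpsi} twice to move $F(w')$ past $\psi(y_1)\psi(y_2)$. Remove the delta functions by multiplying by $(1-\zeta y_1/w')(1-\zeta y_2/w')$. Then apply Lemma \ref{EF}(b).

(b) Let $Y,Y'$ have the same charge, with $\deg Y'-\deg Y=2nl$. Then
\[
\ip{Y'}{F(w')E(w)Y}=w'^{\,l}\sum_ra_ru^r,\qquad a_r=\ip{E_{l-r}Y'}{E_{-r}Y}.
\]
For $r\gg0$, the left factor $\psi_{nr+j}$ in $E_{-r}Y$ merely adds a first row, and similarly in $E_{l-r}Y'$. Hence
\[
a_r=\sum_{j\ge\max(0,-nl)}c_jc_{j+nl}\,\ip{\psi_{x-2nl}Y'}{\psi_xY},\qquad x=nr-1-j.
\]
The pairing is $0$ for $x\ll0$ and $\delta_{Y,Y'}$ for $x\gg0$. Increasing $r$ by $1$ multiplies the term with a given $x$ by $\xi$, and introduces $n$ new terms. So, for $r\gg0$,
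\[
a_{r+1}-\xi a_r=\delta_{Y,Y'}(c_0^2+\dots+c_{n-1}^2)=\nu\,\delta_{Y,Y'}.
\]
This proves (b).

(c) By \eqref{Epsi} and \eqref{Fpsi}, the following three expressions are equal:
\begin{align*}
H(w',w,y)&=(1-\zeta y/w')\,g(y/w)^{-1}X(w',w)\psi(v;y)\\
&=(1-u)(1-\xi u)(1-\zeta y/w')\,g(w/y)^{-1}F(w')\psi(v;y)E(w)\\
&=(1-\zeta y/w')\,s(\zeta w'/y)\,g(w/y)^{-1}\psi(v;y)X(w',w).
\end{align*}
The first is a Laurent series in $y$ with regular coefficients, and the third is one in $y^{-1}$. So $H$ is regular. We evaluate it at $\zeta y=w'$ using the second expression. Since $g(\zeta u)=(1-\xi u)/(1-Qu)$, the value is
\[
(1-Qu)\cdot(1-u)\,\ip\omega{v\otimes\psi^*(\zeta w')}\,E(w).
\]
The part after the dot is regular by Proposition \ref{exch}. Hence this value vanishes at $w'=Qw$.

It follows that $H(Qw,w,y)/(1-\zeta y/Qw)$ is regular. We may therefore cancel the factor $1-\zeta y/w'$ between the first and third expressions at $w'=Qw$. Since $s(\zeta Qw/y)g(w/y)^{-1}=q^{-2}g(Qw/y)$, we obtain
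\[
g(y/w)^{-1}X(Qw,w)\psi(y)=q^{-2}g(Qw/y)\,\psi(y)X(Qw,w).
\]
By \eqref{Theta}, the field $T(w)=\Theta_-(Qw)^{-1}X(Qw,w)\Theta_+(w)^{-1}$ satisfies $T(w)\psi_x=q^{-2}\psi_xT(w)$. By Lemma \ref{basic}(b), it is a constant times $K^2$.

To find the constant, note that $E_{-r}\vac0$ vanishes for $r\le0$. For $r>0$ it is a combination of distinct diagrams with coefficients $c_j$, $0\le j<nr$, so its squared norm is $\nu(1-\xi^r)/(1-\xi)$. Thus the diagonal coefficient of $X(w',w)$ at $\vac0$ is $\nu u$, and the constant is $\nu Q^{-1}$.
\end{proof}

\begin{cor}\label{heis}
For $m>0$, we have $[B_m,B_{-m}]=m\gamma_m$, where
\[
\gamma_m=(1+\xi^{-m})\,\frac{1-Q^{-m}}{1-q^{-2m}}.
\]
\end{cor}

\begin{proof}
By Lemma \ref{basic}(c), the commutator is a scalar $m\gamma_m$. Commuting $B_m$ with both sides of Proposition \ref{FE}(c) gives $\eta_m(1-Q^m)=\gamma_m\beta_mQ^m$.
\end{proof}

\section{The action of $U_{q^{-1}}(\slh)$ and the decomposition of $\cF$}

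Put
\[
\Gamma(w)=\exp\Big(\sum_{m>0}\frac{\xi^m-Q^m}{m\,\eta_m}B_mw^{-m}\Big).
\]

\begin{thm}\label{main}
Let $K$ act on $\cF_k$ by $q^{-k}$. For $m>0$, put
\[
h_m=\frac{q^{nm}[2m]}{m\,\eta_m}B_m,\qquad h_{-m}=\frac{(-q)^{nm}[m]}{m}B_{-m},
\]
and put
\[
x^+(w)=E(w)\Gamma(w),\qquad x^-(w)=q\,\varphi^-(q^nw)F(q^nw)\Gamma(q^nw)^{-1}.
\]
These operators define a level $n$ action of $U_{q^{-1}}(\slh)$ on $\cF$, which commutes with $\cU$.
\end{thm}

\begin{proof}
The coefficients of $x^\pm(w)$ are finite sums on each vector. All the operators commute with $\cU$, by Lemmas \ref{basic}(a) and \ref{EF}(a). We verify \eqref{D1}--\eqref{D5}. Write $\hat E=E\Gamma$ and $\hat F=F\Gamma^{-1}$. Comparing the coefficients of $B_{\pm m}$ in the exponents gives
\begin{equation}\label{phis}
\varphi^-(w)=K^{-1}\Theta_-(w)^{-1},\qquad \varphi^+(q^nw)=K\Theta_+(w)\Gamma(w)\Gamma(Qw)^{-1}.
\end{equation}
By Lemma \ref{EF}(c), with $u=w_2/w_1$,
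\begin{equation}\label{Gam}
\begin{split}
\Gamma(w_1)E(w_2)&=\frac{1-Qu}{1-\xi u}\,E(w_2)\Gamma(w_1),\\
\Gamma(w_1)F(w_2)&=\frac{1-\xi u}{1-Qu}\,F(w_2)\Gamma(w_1).
\end{split}
\end{equation}

\medskip
\eqref{D1} holds because $E$ and $F$ change the charge by $2$ and $-2$.

\medskip
\eqref{D2} follows from Lemma \ref{basic}(c) and Corollary \ref{heis}.

\medskip
\eqref{D3} We have $\eta_m-(\xi^m-Q^m)\gamma_m/\eta_m=\zeta^{-m}(1+q^{2m})$. So Lemma \ref{EF}(c) and Corollary \ref{heis} give, for $m>0$,
\[
[h_m,\hat E(w)]=\tfrac{[2m]}mC^{-m}w^m\hat E(w),\qquad [h_{-m},\hat E(w)]=\tfrac{[2m]}mw^{-m}\hat E(w).
\]
The same formulas hold for $\hat F$ with the opposite signs. This proves \eqref{D3} for $x^+$. For $x^-$, use in addition
\[
[h_m,\varphi^-(w)]=-\tfrac{[2m]}m(C^m-C^{-m})w^m\varphi^-(w)\qquad(m>0).
\]
With $\rho(u)=q^2(1-q^{-2}u)/(1-q^2u)$, we also obtain
\begin{equation}\label{rho}
\begin{split}
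\hat E(w_1)\varphi^-(w_2)&=\rho(w_2/w_1)^{-1}\varphi^-(w_2)\hat E(w_1),\\
\hat F(w_1)\varphi^-(w_2)&=\rho(w_2/w_1)\,\varphi^-(w_2)\hat F(w_1).
\end{split}
\end{equation}

\medskip
\eqref{D4} Let $u=w_2/w_1$. By Proposition \ref{EE} and \eqref{Gam}, each of $\hat E(w_1)\hat E(w_2)$ and $\hat F(w_1)\hat F(w_2)$ is $(1-u)/(1-q^{-2}u)$ times a symmetric regular series. By \eqref{rho}, $x^-(w_1)x^-(w_2)$ is $(1-u)/(1-q^2u)$ times such a series. Hence $(w_1-p^{\pm2}w_2)x^\pm(w_1)x^\pm(w_2)$ is antisymmetric, which is \eqref{D4}.

\medskip
\eqref{D5} Put $w'=q^nw_2$ and $u=w_1/w'$, and consider the regular series
\[
Z=q\,\varphi^-(w')X(w',w_1)\Gamma(w')^{-1}\Gamma(w_1).
\]
By \eqref{Gam},
\[
x^-(w_2)x^+(w_1)=\frac{Z}{(1-u)(1-Qu)},
\]
expanded in powers of $u$. Now use \eqref{rho}, \eqref{Gam}, Proposition \ref{FE}(a) and the identity
\[
s(1/u)\,s(\xi/u)=\rho(1/u)^{-1}\,\frac{(1-\xi/u)(1-Qu)}{(1-Q/u)(1-\xi u)}.
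\]
They show that $x^+(w_1)x^-(w_2)$ is the same quotient, expanded in powers of $u^{-1}$. Therefore
\[
[x^+(w_1),x^-(w_2)]=-\frac{\delta(u)\,Z|_{u=1}}{1-Q}-\frac{\delta(Qu)\,Z|_{u=1/Q}}{1-Q^{-1}}.
\]
By Proposition \ref{FE}(b),(c) and \eqref{phis},
\[
Z|_{u=1}=q\nu\,\varphi^-(w_1),\qquad Z|_{u=1/Q}=q\nu Q^{-1}\varphi^+(w_2).
\]
Finally, $q\nu/(1-Q)=1/(p-p^{-1})$, $u=Cw_1/w_2$ and $(Qu)^{-1}=Cw_2/w_1$. This gives \eqref{D5}.
\end{proof}

We now recall the classical duality of \cite{JM} and \cite{Ha}. At $q=1$, the $\psi_x$ and $\psi_x^\dagger$ are ordinary free fermions. The $\ell$-th tensor power of their Fock space carries commuting actions of $\sph_{2n}$ at level $\ell$ and of $\sph_{2\ell}$ at level $n$, both quadratic in the fermions. It decomposes as
\begin{equation}\label{classical}
\bigoplus_{n\ge j_1\ge\dots\ge j_\ell\ge0}L(\Lambda_{j_1}+\dots+\Lambda_{j_\ell})\otimes L'(j_1,\dots,j_\ell).
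\end{equation}
Here $L'(j_1,\dots,j_\ell)$ is the irreducible level $n$ module whose highest weight has finite part $\sum_a j_a\epsilon_a$. The joint highest weight vectors are the $\vac{j_1}\otimes\dots\otimes\vac{j_\ell}$, and the $\ell$ charges are the weight for $\mathfrak{sp}_{2\ell}$. We also use the fact that irreducible integrable highest weight modules have the same characters for generic $q$ as for $q=1$ \cite{Lu}.

\begin{thm}\label{dec}
As a module for $\cU\otimes U_{q^{-1}}(\slh)$,
\[
\cF\cong\bigoplus_{j=0}^nV(\Lambda_j)\otimes W_j ,
\]
and the $j$-th summand is generated by $\vac j$.
\end{thm}

\begin{proof}
The graded $\cU$-module $\cF$ is integrable of level one, and its degrees are bounded below. So $\cF=\bigoplus_jV(\Lambda_j)\otimes M_j$, where $M_j$ is the space of vectors of weight $\Lambda_j$ killed by all $e_i$. The dimension of $M_j$ in each charge and degree is determined by the character of $\cF$. By \eqref{classical} with $\ell=1$, it equals the corresponding dimension for $W_j$.

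By Theorem \ref{main}, $U_{q^{-1}}(\slh)$ acts on $M_j$. The vector $\vac j\in M_j$ has $K=p^j$. It is killed by $x_0^+$ and $x_1^-$, because
\[
j^2/2<(j+2)^2/2\qquad\text{and}\qquad j^2/2-2n<(j-2)^2/2
\]
for $0\le j\le n$. So it generates a submodule of $M_j$ which has $W_j$ as a quotient. Comparing dimensions gives $M_j\cong W_j$.
\end{proof}

\begin{cor}
For $k\in I$, the irreducible submodule $\cU\vac k$ of the Fock space $\cF_k$ is
\[
\{\mathbf v\in\cF_k:\ x_0^+\mathbf v=x_1^-\mathbf v=0\}.
\]
\end{cor}

\begin{proof}
The common kernel of $x_0^+$ and $x_1^-$ in $W_j$ is its highest weight line, which has charge $j$.
\end{proof}

\section{The commutant at higher level}

Let $\tau$ be the semilinear map on $\cF$ which sends $q$ to $q^{-1}$ and transposes each diagram, negating its charge. Put $\chi_x=\tau\psi_x\tau$. For $1\le a<\ell$ and $r\in\bbZ$, let
\[
M_{a,r}=\sum_x\chi_x^\dagger\otimes\psi_{x-2nr}
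\]
act in factors $a$ and $a+1$ of $\cF^{\otimes\ell}$. This sum is finite on each vector.

\begin{defn}
Let $\cA$ be the graded algebra of operators on $\cF^{\otimes\ell}$ generated by the operators $E_r,E_r^\dagger,B_m$ in each factor, the operators $M_{a,r},M_{a,r}^\dagger$, and the projections onto the subspaces $\cF_{k_1}\otimes\dots\otimes\cF_{k_\ell}$.
\end{defn}

\begin{thm}\label{higher}
The algebra $\cA$ commutes with $\cU$, and
\[
\cF^{\otimes\ell}\cong\bigoplus_{n\ge j_1\ge\dots\ge j_\ell\ge0}V(\Lambda_{j_1}+\dots+\Lambda_{j_\ell})\otimes W(\mathbf j),
\]
where $W(\mathbf j)$ has the character of $L'(\mathbf j)$. For all degrees $d,d'$, the part of $\cA$ of degree $d'-d$ maps onto $\bigoplus_{\mathbf j}\operatorname{Hom}(W(\mathbf j)_d,W(\mathbf j)_{d'})$. In particular, the $W(\mathbf j)$ are irreducible and pairwise non-isomorphic graded $\cA$-modules.
\end{thm}

\begin{proof}
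Transposition preserves colours and reverses the order of contents. So conjugation by $\tau$ acts on $\cU$ by the semilinear involution
\[
f_i\mapsto q_if_it_i^{-1},\qquad e_i\mapsto q_i^{-1}t_ie_i,\qquad t_i\mapsto t_i^{-1}.
\]
This involution reverses the coproduct. On $\Va$ it is implemented by the semilinear map fixing each $v_x$. By Lemma \ref{basic}(a), the map $\cF\otimes\Va\to\cF$, $Y\otimes v_x\mapsto\chi_xY$, is therefore $\cU$-linear. The operator $M_{a,r}$ is the composite of its adjoint, $z^r$ and $\psi$. Hence $\cA$ commutes with $\cU$. The decomposition and the characters follow from \eqref{classical}, as in Theorem \ref{dec}. Here $W(\mathbf j)$ is the space of vectors of the given weight killed by all $e_i$.

The generators of $\cA$ have matrix entries in $\bbZ[q^{\pm1}]$, by Proposition \ref{wedge}(a). At $q=1$ we have $\chi_x=(-1)^{k+x}\psi_{-1-x}^\dagger$ on $\cF_k$. Thus, up to signs depending only on the charges, $E_r$, $M_{a,r}$ and their adjoints specialize to the loop root vectors of $\sph_{2\ell}$ for the roots $\pm2\epsilon_a$ and $\pm(\epsilon_a+\epsilon_{a+1})$. These generate the derived algebra of $\sph_{2\ell}$. The $L'(\mathbf j)$ are absolutely irreducible and pairwise non-isomorphic for this algebra. So the asserted surjectivity holds at $q=1$, by the density theorem.

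Let $\mathcal O$ be the local ring of $\mathbb Q[q]$ at $q=1$. Intersect $W(\mathbf j)_d$ with the $\mathcal O$-span of the diagram basis. The resulting lattice is saturated, so its reduction embeds in the corresponding classical space. The dimensions agree, so the two are equal. The generators of $\cA$ preserve these lattices, and Nakayama's lemma gives the surjectivity for generic $q$.
\end{proof}

\textbf{Note.} For $\ell\ge2$ we do not give defining relations for $\cA$, and we do not claim that it is a Drinfeld--Jimbo algebra.

\begin{ex}
Let $n=2$, and write diagrams of charge $0$ as partitions. The relations $r_{ab}$ include
\begin{gather*}
v_{-1}\wedge v_0=-q^{-2}v_0\wedge v_{-1},\qquad v_{-1}\wedge v_1=-q^{-1}v_1\wedge v_{-1},\\
v_{-2}\wedge v_1=-q^{-2}v_1\wedge v_{-2}-(q^{-1}-q^{-3})\,v_0\wedge v_{-1}.
\end{gather*}
Straightening gives
\[
B_{-1}\vac0=(4)-q^{-1}(3,1)+q^{-3}(2,1,1)-q^{-4}(1,1,1,1).
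\]
Its squared norm is $(1+q^{-6})(1+q^{-2})=\gamma_1$. Similarly $E_0(2)=\vac2$ and $E_0(1,1)=-q^{-1}\vac2$. Hence
\[
x_0^-\vac2=q\,(2)-(1,1),\qquad x_0^+x_0^-\vac2=[2]\,\vac2 .
\]
The vector $q\,(2)-(1,1)$ generates a copy of $V(\Lambda_2)$ in $\cF_0$. It accounts for the absence of the diagram $(1,1)$ from the crystal graph of $B(\Lambda_0)$ drawn in \cite{Pr}.
\end{ex}

\end{document}
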